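\documentclass[letterpaper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\euc}{\mathbb{E}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\lexp}[1]{\lfloor\frac{#1}{2}\rfloor}
\newcommand{\uexp}[1]{\lceil\frac{#1}{2}\rceil}

\begin{document}

\title{The maximum number of faces of the Voronoi diagram of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the worst-case complexity of the Euclidean Voronoi diagram of
$n$ spheres in $\euc^d$, for every fixed $d\ge3$. For each $0\le j\le d-1$,
the maximum number of $j$-faces is $\Theta(n^{\lexp{d}+1})$.

For even $d\ge4$ this exceeds the complexity of the Voronoi diagram of points
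by a factor of $n$. It matches Aurenhammer's upper bound of 1987, which had
been conjectured not to be tight in any even dimension. The maximum is attained
by pairwise disjoint spheres with only two radii. More generally, for even
$d\ge 4$, if the most frequent radius occurs $n_1\le n-3$ times, the maximum is
$\Theta((n-n_1)\,n^{d/2})$.

\bigskip\noindent
\textit{Key words:} high-dimensional geometry, combinatorial complexity,
Voronoi diagram, Apollonius diagram, Minkowski sum, convex polytopes

\medskip\noindent
\textit{2020 MSC:} 52C45, 52B05, 68U05
\end{abstract}

\section{Introduction}
\label{sec:intro}

Given a set $\Sigma$ of $n$ spheres in $\euc^d$, its \emph{Voronoi diagram}
classifies the points of $\euc^d$ according to which spheres are nearest to
them. The same structure is known as the \emph{Apollonius diagram}, the
\emph{additively weighted Voronoi diagram} and the \emph{Johnson--Mehl
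tessellation}. It is used to model crystal growth, the free space of molecules
and the motion of a round robot. As $r$ grows, the boundary of the Minkowski
sum of $\Sigma$ with a ball of radius $r$ sweeps through the diagram, and the
vertices of the diagram are the places where $d+1$ of the inflated spheres meet
on that boundary. Throughout the paper $d$ is fixed, and implicit constants
depend only on $d$.

When all radii are equal we get the Voronoi diagram of points, whose worst-case
complexity is $\Theta(n^{\uexp{d}})$ \cite{klee}. For arbitrary radii the
complexity is linear in the plane \cite{sharir}. In higher dimensions,
Aurenhammer \cite{aur} obtained the diagram from a power diagram in
$\euc^{d+1}$, and deduced the upper bound
\begin{equation}\label{equ:aur}
  O\bigl(n^{\lexp{d}+1}\bigr).
\end{equation}
For odd $d$ this equals the bound for points, and is therefore tight. For even
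$d$ there is a gap of a factor of $n$ between the two. Since \eqref{equ:aur} is
too large for $d=2$, Boissonnat, Wormser and Yvinec \cite{bwy} conjectured that
it is too large in every even dimension. To the best of our knowledge, no even
dimension $d\ge4$ has been settled. For example, in $\euc^4$ the complexity was
only known to be between quadratic and cubic.

More is known about single cells and convex hulls. Boissonnat and Karavelas
\cite{bk} showed that one cell of the diagram, as well as the convex hull of
$n$ spheres, has worst-case complexity $\Theta(n^{\uexp{d}})$. Summing over the
cells gives \eqref{equ:aur} again for even $d$. Karavelas and Tzanaki
\cite{kt-spheres} studied spheres with a constant number of radii, by reducing
their convex hull to that of polytopes on parallel hyperplanes. The case of two
hyperplanes is the Cayley embedding of a Minkowski sum. In \cite{kt-mink} they
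found the exact maximum number of faces of the Minkowski sum of two polytopes,
and Adiprasito and Sanyal \cite{as} later did so for any number of summands. In
an odd dimension $d+1$, the sum of two polytopes with $n_1$ and $n_2$ vertices
can have $\Theta(n_1n_2^{d/2}+n_2n_1^{d/2})$ faces, which is more than either
summand can have, by a linear factor.

The Voronoi diagram of spheres with two radii in $\euc^d$ is governed by a
Minkowski sum in $\euc^{d+1}$, as we recall in Section~\ref{sec:prelim}.
However, a face of this sum shows up in the diagram only if its dual face meets
a certain quadric. The question is whether the extra linear factor can survive
this test. For $d=2$ it cannot.

In this paper we show that it survives in every even dimension $d\ge4$. Let
$f_j(\Sigma)$ be the number of $j$-faces of the Voronoi diagram of $\Sigma$. We
prove that, for every $d\ge3$,
\begin{equation}\label{equ:main}
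  \max_{|\Sigma|=n}f_j(\Sigma)=\Theta\bigl(n^{\lexp{d}+1}\bigr),
  \qquad 0\le j\le d-1 .
\end{equation}
Thus the conjecture of \cite{bwy} fails in every even dimension $d\ge4$, and
the order of the worst-case complexity is now known in all dimensions. It also
follows that the algorithm of \cite{aur}, combined with Chazelle's convex hull
algorithm \cite{chazelle}, is worst-case optimal for all $d\ge3$. Notice that
the exponent in \eqref{equ:main} does not depend on $j$. The Voronoi diagram of
points has fewer than $n^2$ facets, whereas for spheres the facets can be as
numerous as the vertices.

The lower bound holds for pairwise disjoint spheres with any two prescribed
distinct radii, and it is stable under perturbation. For even $d\ge4$ we also
determine how the maximum depends on the multiplicities of the radii. If these
are $n_1\ge n_2\ge\dots\ge n_m$, with $n-n_1\ge3$, then
\begin{equation}\label{equ:refined}
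  \max f_j(\Sigma)=\Theta\bigl((n-n_1)\,n^{d/2}\bigr),\qquad 0\le j\le d-1 .
\end{equation}
In other words, each sphere that deviates from the most frequent radius can add
as much complexity as an entire Voronoi diagram of $n$ points has.

To prove the upper bounds we use the lifting of \cite{aur}, and observe that
spheres of one radius cannot by themselves define a vertex of the lifted
polyhedron.

To prove the lower bounds we write $\euc^d=\euc^2\times\euc^{d-2}$, and proceed
in two steps:
\begin{enumerate}
\item In $\euc^2$ we place two short chains of spheres, one for each radius.
  They create quadratically many Voronoi facets. Each facet is a thin shell
  around the unit sphere of $\euc^{d-2}$.
\item In $\euc^{d-2}$ we place a third family of spheres. It cuts away from all
  these shells, simultaneously, everything outside a polytope whose vertices
  barely protrude from the unit sphere. Each shell breaks into
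  $\Omega(n^{\lexp{d}-1})$ pieces, at least one near each vertex of the
  polytope.
\end{enumerate}
The need for two radii appears in the first step, where it makes a certain
$2\times2$ linear system non-singular. The idea of cutting many nearly
coincident circles by a single family of sites occurs in the quadratic lower
bound for the convex hull of spheres in $\euc^3$ \cite{bcddy}. Families of
sites on widely separated scales were used by Aronov \cite{aronov} for Voronoi
diagrams of flats. Pairs of skew chains, and products of polygons, are the
classical examples of large Delaunay triangulations and large polytopes.

The paper is organized as follows. Section~\ref{sec:prelim} contains the
definitions and the lifting. In Section~\ref{sec:frag} we introduce
\emph{fragmented} systems, which capture the behavior of the shells, and show
that they are stable and produce faces of all dimensions. The upper bounds are
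proved in Section~\ref{sec:ub}, and the lower bounds in Section~\ref{sec:lb}.
Section~\ref{sec:concl} summarizes the results and lists what remains open.

\section{Definitions and preliminaries}
\label{sec:prelim}

A \emph{sphere} $\sigma$ in $\euc^d$ has a center $c_\sigma$ and a radius
$\rho_\sigma\ge0$. We identify it with the closed ball that it bounds. A ball
contained in another ball has a Voronoi cell with empty interior. As usual we
discard such balls, so we assume throughout that \emph{no ball of $\Sigma$ is
contained in another one}.

For $z\in\euc^d$, put
\[
  \delta_\sigma(z)=\|z-c_\sigma\|-\rho_\sigma,\qquad
  \delta(z)=\min_{\sigma\in\Sigma}\delta_\sigma(z),\qquad
  N(z)=\{\sigma\in\Sigma\mid\delta_\sigma(z)=\delta(z)\}.
\]
For a non-empty $S\subseteq\Sigma$, let $V_S=\{z\mid N(z)=S\}$. The sets $V_S$
are semi-algebraic and partition $\euc^d$. Their connected components are the
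\emph{faces} of the Voronoi diagram, and $f_j(\Sigma)$ is the number of faces
of dimension $j$. Faces of dimension $0$ and $d-1$ are called \emph{vertices}
and \emph{facets}.

We write the points of $\reals^{d+2}$ as $w=(z,r,u)$, with $z\in\euc^d$, and
define
\begin{equation}\label{equ:lift}
  \ell_\sigma(w)=u-2c_\sigma\cdot z-2\rho_\sigma r+\|c_\sigma\|^2-\rho_\sigma^2,
  \qquad
  \varphi(w)=\|z\|^2-r^2-u .
\end{equation}
The functions $\ell_\sigma$ are affine, and on the quadric $\{\varphi=0\}$ we
have
\begin{equation}\label{equ:onquadric}
  \ell_\sigma(w)=\|z-c_\sigma\|^2-(r+\rho_\sigma)^2 .
\end{equation}
Let $P$ be the polyhedron $\{w\mid\ell_\sigma(w)\ge0\text{ for all
}\sigma\in\Sigma\}$. For $w\in P$, let $T(w)=\{\sigma\mid\ell_\sigma(w)=0\}$.
Finally, let $\lambda(z)=(z,\delta(z),\|z\|^2-\delta(z)^2)$. The following
lemma is Aurenhammer's reduction \cite{aur}, in the form that we need.

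\begin{lemma}\label{lem:lift}
Let $\sigma\in S\subseteq\Sigma$. The map $\lambda$ is a homeomorphism from
$V_S$ onto
\[
  \{w\in P\mid \varphi(w)=0,\ T(w)=S,\ r+\rho_\sigma\ge0\},
\]
and its inverse is the projection $w\mapsto z$.
\end{lemma}

\begin{proof}
Let $\sigma\in N(z)$ and $w=\lambda(z)$. Then $\varphi(w)=0$ and
$r+\rho_\sigma=\|z-c_\sigma\|\ge0$, so $\ell_\sigma(w)=0$. For $\tau\ne\sigma$,
relation \eqref{equ:onquadric} gives
\[
  \ell_\tau(w)=\bigl(\delta_\tau(z)-\delta(z)\bigr)
  \bigl(\|z-c_\tau\|+\|z-c_\sigma\|+\rho_\tau-\rho_\sigma\bigr).
\]
The second factor is at least $\|c_\sigma-c_\tau\|+\rho_\tau-\rho_\sigma$, which
is positive because $\tau$ is not contained in $\sigma$. Hence $w\in P$ and
$T(w)=N(z)$.

Conversely, let $w\in P$ satisfy $\varphi(w)=\ell_\sigma(w)=0$ and
$r+\rho_\sigma\ge0$. By \eqref{equ:onquadric} we have $\delta_\sigma(z)=r$, and
$\delta_\tau(z)\ge r$ for all $\tau$. So $w=\lambda(z)$, and $N(z)=T(w)$ by the
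first part.
\end{proof}

Up to the term $u$, the value $\ell_\sigma(w)$ is the inner product of
$(-2z,1,-2r)$ with the point $(c_\sigma,\|c_\sigma\|^2-\rho_\sigma^2,\rho_\sigma)$.
So the proper faces of $P$ are dual to faces of the convex hull of these $n$
points. If there are only two radii, the points lie on two parallel hyperplanes
of $\euc^{d+2}$. Their hull is then the Cayley polytope of two polytopes in
$\euc^{d+1}$, and its faces that meet both hyperplanes correspond to the faces
of the Minkowski sum (cf.~\cite{kt-mink}). This is the connection mentioned in
the introduction. Our proofs work directly with $P$.

We end this section with three standard facts.
\begin{enumerate}
\item[(F1)] For fixed $D$, a polytope of dimension at most $D$ with at most $k$
  facets has $O(k^{\lexp{D}})$ vertices. This follows from the Upper Bound
  Theorem \cite{mcmullen}.
\item[(F2)] Let $K=\{w\mid Aw\ge b\}$ be a $D$-polytope in $\reals^D$. For every
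  generic $b'$ sufficiently close to $b$, the $D$-polytope
  $K'=\{w\mid Aw\ge b'\}$ is simple, and its normal fan refines that of $K$.
  This is the refinement of a regular subdivision to a regular triangulation
  \cite[Chapter 2]{drs}.
\item[(F3)] A subset of $\reals^D$ defined by a bounded number of polynomial
  equations and inequalities of degree at most two has a bounded number of
  connected components, the bound depending only on $D$ and on the number of
  polynomials \cite[Chapter 7]{bpr}.
\end{enumerate}

\section{Fragmented systems}
\label{sec:frag}

A \emph{system} $\sS$ in $\reals^D$ consists of finitely many affine functions
$\ell_i$, $i\in I$, a subset $E\subseteq I$, and a polynomial $\varphi$ of
degree at most two. It defines the sets
\[
  X(\sS)=\{w\mid \ell_i(w)\ge0\text{ for }i\in I,\ \ell_i(w)=0\text{ for }i\in E\},
  \qquad Y(\sS)=X(\sS)\cap\{\varphi=0\}.
\]
We call $\ell_i$ \emph{tight} at $w$ if $\ell_i(w)=0$. A point $w\in Y(\sS)$ is
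\emph{regular} if the gradients at $w$ of $\varphi$ and of all tight functions
are linearly independent. A \emph{corner} is a regular point at which exactly
$D-1$ of the $\ell_i$ are tight.

\begin{definition}\label{def:frag}
Let $O_1,\dots,O_\mu$, $\mu\ge1$, be pairwise disjoint open subsets of
$\reals^D$. The system $\sS$ is \emph{fragmented} by these sets if
\begin{enumerate}
\item $X(\sS)$ is bounded,
\item every point of $Y(\sS)$ is regular and lies in $O_1\cup\dots\cup O_\mu$,
  and
\item each of the sets $O_1,\dots,O_\mu$ contains a corner.
\end{enumerate}
\end{definition}

We first show that this property is stable.

\begin{lemma}\label{lem:stable}
Let $\sS$ be fragmented by $O_1,\dots,O_\mu$. Every system obtained by a
sufficiently small change of the coefficients of the $\ell_i$ and of $\varphi$
is fragmented by the same sets.
\end{lemma}

\begin{proof}
Let $\sS_1,\sS_2,\dots$ be systems converging to $\sS$. It suffices to show
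that $\sS_k$ is fragmented by the given sets for all large $k$.

Suppose that, along a subsequence, there are points $w_k\in X(\sS_k)$ with
$\|w_k\|\to\infty$. A limit point of $w_k/\|w_k\|$ is then a recession
direction of the non-empty bounded polyhedron $X(\sS)$, which is impossible. So
for large $k$ all sets $X(\sS_k)$ lie in one ball.

Suppose that, along a subsequence, there are points $w_k\in Y(\sS_k)$ violating
the second condition. We may assume that they converge, and their limit $w$ is
in $Y(\sS)$. For large $k$, every function tight at $w_k$ corresponds to a
function tight at $w$. Since $w$ is regular and lies in the open set
$O_1\cup\dots\cup O_\mu$, the same holds for $w_k$. This is a contradiction.

Finally, a corner of $\sS$ is a solution of $D$ equations with linearly
independent gradients. By the implicit function theorem, the corresponding
equations of $\sS_k$ have a solution that converges to it. For large $k$ this
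solution is a corner of $\sS_k$, and it lies in the same open set.
\end{proof}

Our basic example is a polytope whose vertices lie just outside a sphere.

\begin{lemma}\label{lem:inscribed}
Let $\Pi_0$ be a simple $e$-polytope in $\euc^e$, $e\ge1$, whose $\mu$ vertices
lie on the unit sphere. Let $\Pi=(1+\gamma)\Pi_0$, with $\gamma>0$ sufficiently
small. Then the system formed by the facet inequalities of $\Pi$, with
$E=\emptyset$ and $\varphi(y)=\|y\|^2-1$, is fragmented by $\mu$ open sets.
\end{lemma}

\begin{proof}
Choose pairwise disjoint open balls centered at the vertices of $\Pi_0$. The
vertices are the only points of $\Pi_0$ on the unit sphere. By compactness, for
small $\gamma$ these balls cover the intersection of $\Pi$ with the unit
sphere. For small $\gamma$, moreover, the midpoint of every edge of $\Pi$ has
norm less than $1$.

Let $y\in\Pi$ have norm $1$. The normals of the facets containing $y$ are
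linearly independent, since $\Pi$ is simple. The point $y$ is not a vertex, so
the smallest face containing it contains the midpoint $y'$ of an edge. The
vector $y'-y$ is orthogonal to all these normals. If $y$ were in their span, we
would get $\|y'\|^2=\|y\|^2+\|y'-y\|^2\ge1$. Hence $y$ is regular.

Let $v$ be a vertex of $\Pi_0$, and take an edge of $\Pi$ at $(1+\gamma)v$. It
crosses the unit sphere between its midpoint and $(1+\gamma)v$. The crossing
point lies on exactly $e-1$ facets, so it is a corner, and it tends to $v$ as
$\gamma\to0$.
\end{proof}

We now return to a set $\Sigma$ of spheres in $\euc^d$. For distinct
$a,b\in\Sigma$, let $\sS_{ab}$ be the system in $\reals^{d+2}$ formed by the
functions \eqref{equ:lift}, with $E=\{a,b\}$. We say that the pair $\{a,b\}$ is
\emph{$\mu$-fragmented} if $\sS_{ab}$ is fragmented by $\mu$ open subsets of
the halfspace $\{r>0\}$. By Lemma~\ref{lem:stable}, this property is preserved
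under small changes of the centers and radii.

\begin{lemma}\label{lem:count}
If $M$ pairs of spheres of $\Sigma$ are $\mu$-fragmented, then
\[
  f_j(\Sigma)\ge \frac{M\mu}{\binom{d+1}{2}},\qquad 0\le j\le d-1 .
\]
\end{lemma}

\begin{proof}
Let $\{a,b\}$ be $\mu$-fragmented, by $O_1,\dots,O_\mu$, and let
$\{a,b\}\subseteq S\subseteq\Sigma$. Since $r>0$ on $Y(\sS_{ab})$,
Lemma~\ref{lem:lift} shows that $V_S$ is homeomorphic to
\[
  Y_S=\{w\in Y(\sS_{ab})\mid T(w)=S\}.
\]
All points of $Y_S$ are regular. So $Y_S$ is either empty or a manifold of
dimension $d+1-|S|$. Each of its components lies in one of the sets $O_i$.

Let $w$ be a corner in $O_i$. The $d+1$ functions tight at $w$ are local
coordinates on the quadric $\{\varphi=0\}$ near $w$, and all other functions
$\ell_\sigma$ are positive near $w$. Choose $S$ with
$\{a,b\}\subseteq S\subseteq T(w)$ and $|S|=d+1-j$. Keeping the coordinates in
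$S$ equal to zero, and making the others slightly positive, gives a point of
$Y_S\cap O_i$. The component of $Y_S$ through this point is a $j$-face whose
lift lies in $O_i$.

We thus obtain $\mu$ distinct $j$-faces for each of the $M$ pairs. A face
obtained in this way has at most $d+1$ nearest spheres, so it is counted for at
most $\binom{d+1}{2}$ pairs.
\end{proof}

\section{Upper bounds}
\label{sec:ub}

The quadric may meet a face of $P$ in many components. We therefore count the
faces of the diagram through a triangulation of $P$.

Choose a point in every face of the diagram. Let $\Delta$ be a simplex in
$\reals^{d+2}$ whose interior contains the lifts of all these points, as well
as an interior point of $P$. Put $K=P\cap\Delta$. Let $K'$ be a simple polytope
obtained from $K$ as in (F2), by changing the constant terms of its $n+d+3$
defining inequalities.

\begin{lemma}\label{lem:flags}
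The Voronoi diagram of $\Sigma$ has $O(f_0(K'))$ faces, where $f_0(K')$ is the
number of vertices of $K'$.
\end{lemma}

\begin{proof}
Consider a relatively open simplex of the barycentric subdivision of $K$. The
set $T(w)$ is constant on it. By Lemma~\ref{lem:lift} and (F3), the simplex
meets the lift of $V_{T(w)}$ in $O(1)$ connected pieces, and it meets the lift
of no other set $V_S$. Each piece lies in the lift of a single face, and the
lift of every face contains a piece. So the number of faces is at most a
constant times the number of simplices, and hence at most a constant times the
number of complete flags of faces of $K$.

Complete flags of faces of $K$ correspond to complete flags of cones in its
normal fan. Let $C_1\subset\dots\subset C_{d+2}$ be such a flag. The normal fan
of $K'$ subdivides each $C_i$. Inductively, it therefore has a complete flag
$C_1'\subset\dots\subset C_{d+2}'$ with $C_i'\subseteq C_i$, and this flag
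determines the original one. Thus $K$ has at most as many complete flags as
$K'$. Since $K'$ is simple, it has $(d+2)!\,f_0(K')$ of them.
\end{proof}

We now arrive at the main result of this section. Its first bound is
Aurenhammer's.

\begin{theorem}\label{thm:ub}
Let $\Sigma$ be a set of $n$ spheres in $\euc^d$, of which $n_1$ have the same
radius. The total number of faces of its Voronoi diagram is
\[
  O\Bigl(\min\bigl\{n^{\lexp{d}+1},\ (n-n_1+1)\,n^{\uexp{d}}\bigr\}\Bigr).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:flags} it suffices to bound $f_0(K')$. The first bound is
(F1) with $D=d+2$.

For the second bound, let $\rho$ be the common radius of the $n_1$ spheres. The
gradients of their functions $\ell_\sigma$ have the form $(-2c_\sigma,-2\rho,1)$,
so they are all orthogonal to $(0,1,2\rho)$. They cannot span $\reals^{d+2}$.
Hence every vertex of $K'$ lies on the hyperplane of one of the remaining
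$n-n_1+d+3$ inequalities. Each of these hyperplanes meets $K'$ in a polytope of
dimension at most $d+1$, with at most $n+d+3$ facets. By (F1) this polytope has
$O(n^{\lexp{d+1}})=O(n^{\uexp{d}})$ vertices.
\end{proof}

\section{Lower bounds}
\label{sec:lb}

In this section $d\ge3$ and $e=d-2$. We write the points of $\euc^d$ as
$z=(x,y)$, with $x=(x_1,x_2)\in\euc^2$ and $y\in\euc^e$. Our construction takes
place around the \emph{core} $\{x=0,\ \|y\|=1\}$. The lift of a point of the
core at distance $2$ from $\Sigma$ satisfies
\[
  (x,r,u)=(0,2,-3).
\]
We will use two chains of spheres whose distance from every point of the core
is very close to $2$. The inequalities of the chains involve only $(x,r,u)$.
After a change of scale, they describe a small perturbation of a product of two
unbounded polygons. The next lemma, proved in Appendix~\ref{app:grid}, records
what we need about this perturbation.

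\begin{lemma}\label{lem:grid}
Let $k_1,k_2\ge3$ and $k=\max\{k_1,k_2\}$. On $\reals^4$, with coordinates
$(\xi_1,\xi_2,\zeta_1,\zeta_2)$, consider the affine functions
\begin{align*}
  A_i&=\zeta_1-2i\xi_1+i^2+\kappa_i\xi_2,& 1&\le i\le k_1,\\
  B_l&=\zeta_2-2l\xi_2+l^2+\kappa_l'\xi_1,& 1&\le l\le k_2,
\end{align*}
where all $\kappa_i$ and $\kappa'_l$ lie in $[0,\frac1{4k}]$. For $1<i<k_1$ and
$1<l<k_2$, let $G_{il}$ be the set where all these functions are non-negative
and $A_i=B_l=0$. Then:
\begin{enumerate}
\item $G_{il}\subseteq[-6k^2,6k^2]^4$;
\item at every point of $G_{il}$, the tight functions have linearly independent
  gradients;
\item at some point of $G_{il}$, exactly four functions are tight.
\end{enumerate}
\end{lemma}

We now describe the construction. Its input consists of integers
$k_1,k_2,t\ge3$. As above, $k=\max\{k_1,k_2\}$.

\paragraph{The polytope.}
Let $\Pi_0\subset\euc^e$ be the product of $\lexp{e}$ regular $t$-gons and, if
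$e$ is odd, one segment. We center all factors at the origin, and scale the
product so that its vertices lie on the unit sphere. It is a simple polytope
with $\mu$ vertices and $\nu$ facets, where
\begin{equation}\label{equ:munu}
  \mu\ge t^{\lexp{d}-1},\qquad \nu\le \frac{td}{2}+2 .
\end{equation}
Fix a polytope $\Pi=(1+\gamma)\Pi_0$ as in Lemma~\ref{lem:inscribed}. Write it
as
\[
  \Pi=\{y\mid \omega_s\cdot y\le h_s,\ 1\le s\le\nu\},
\]
with distinct unit vectors $\omega_s$ and $h_s>0$. Let $U_1,\dots,U_\mu$ be the
open subsets of $\euc^e$ that fragment its system.

\paragraph{The spheres.}
Let $\rho_1\ne\rho_2$ be radii in $[0,1]$, and let $0<\eta<1$ be a parameter
to be chosen last. Put
\[
  \theta=\frac1{8k^3},\qquad
  \alpha_1=\sqrt{(2+\rho_1)^2-1},\qquad
  \alpha_2=\sqrt{(2+\rho_2)^2-1},\qquad
  \tau_s=h_s+\sqrt{h_s^2+\alpha_2^2}.
\]
Note that $\alpha_1$, $\alpha_2$ and all $\tau_s$ are at least $\sqrt3$. The
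set $\Sigma$ consists of the following three families, whose centers are given
in the form $(x_1,x_2,y)$:
\begin{equation}\label{equ:spheres}
\begin{array}{llll}
  a_i:&\text{radius }\rho_1,&
  \text{center }\Bigl(\theta i,\ \sqrt{\alpha_1^2-(1-\eta)\theta^2i^2},\ 0\Bigr),
  &1\le i\le k_1,\\[8pt]
  b_l:&\text{radius }\rho_2,&
  \text{center }\Bigl(\sqrt{\alpha_2^2-(1-\eta)\theta^2l^2},\ \theta l,\ 0\Bigr),
  &1\le l\le k_2,\\[8pt]
  g_s:&\text{radius }\rho_2,&
  \text{center }(0,\ 0,\ \tau_s\omega_s),&1\le s\le\nu .
\end{array}
\end{equation}

\begin{lemma}\label{lem:disjoint}
Let $\varepsilon$ be the minimum of $\theta$ and of the distances
$\|\omega_s-\omega_{s'}\|$, $s\ne s'$. If $\rho_1,\rho_2<\varepsilon/2$, then
the balls \eqref{equ:spheres} are pairwise disjoint, for every $\eta\in(0,1)$.
\end{lemma}

\begin{proof}
We check that any two centers are at distance at least $\varepsilon$. Two
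centers in the same chain differ by at least $\theta$ in one coordinate. The
center of $a_i$ has $x_2>1$, while that of $b_l$ has $x_2\le\theta k<\frac12$.
The center of $g_s$ has $\|y\|\ge\sqrt3$, while those of the chains have $y=0$.
Finally,
\[
  \|\tau_s\omega_s-\tau_{s'}\omega_{s'}\|^2
  =(\tau_s-\tau_{s'})^2+\tau_s\tau_{s'}\|\omega_s-\omega_{s'}\|^2\ge\varepsilon^2 .
  \qedhere
\]
\end{proof}

The number $\varepsilon$ depends neither on the radii nor on $\eta$. From now
on we fix distinct radii $\rho_1,\rho_2<\varepsilon/2$. The following lemma is
the main step of the construction.

\begin{lemma}\label{lem:construction}
If $\eta$ is sufficiently small, then every pair $\{a_i,b_l\}$ with $1<i<k_1$
and $1<l<k_2$ is $\mu$-fragmented.
\end{lemma}

\begin{proof}
We first consider the two chains. Define coordinates
$(\xi_1,\xi_2,\zeta_1,\zeta_2)$ on the $(x,r,u)$-space by
\begin{equation}\label{equ:coords}
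\begin{aligned}
  \eta\theta\,\xi_1&=x_1,&\qquad
  \eta\theta^2\zeta_1&=(u+3)-2\rho_1(r-2)-2\alpha_1x_2,\\
  \eta\theta\,\xi_2&=x_2,&\qquad
  \eta\theta^2\zeta_2&=(u+3)-2\rho_2(r-2)-2\alpha_2x_1 .
\end{aligned}
\end{equation}
This is an invertible affine change of coordinates, precisely because
$\rho_1\ne\rho_2$.

Let $\beta_i$ be the second coordinate of the center of $a_i$. The squared norm
of this center is $\alpha_1^2+\eta\theta^2i^2$, and
$\alpha_1^2-\rho_1^2=3+4\rho_1$. Substituting in \eqref{equ:lift} gives
\begin{align*}
  \ell_{a_i}&=(u+3)-2\rho_1(r-2)-2\theta i\,x_1-2\beta_ix_2+\eta\theta^2i^2\\
  &=\eta\theta^2\bigl(\zeta_1-2i\xi_1+i^2+\kappa_i\xi_2\bigr),
  \qquad\text{where }\kappa_i=\frac{2(\alpha_1-\beta_i)}{\theta}.
\end{align*}
Here
\[
  0\le\kappa_i=\frac{2(1-\eta)\theta i^2}{\alpha_1+\beta_i}\le2\theta k^2=\frac1{4k}.
\]
The same computation applies to $b_l$. So, up to the positive factor
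$\eta\theta^2$, the functions $\ell_{a_i}$ and $\ell_{b_l}$ are functions $A_i$
and $B_l$ as in Lemma~\ref{lem:grid}.

Fix $i$ and $l$ as in the statement, and regard $G_{il}$ as a subset of the
$(x,r,u)$-space. By the first part of Lemma~\ref{lem:grid}, the left-hand sides
in \eqref{equ:coords} tend to $0$, uniformly on $G_{il}$, as $\eta\to0$. The
right-hand sides do not depend on $\eta$, and they vanish simultaneously only
at $(0,2,-3)$. Therefore
\begin{equation}\label{equ:shrink}
  (x,r,u)\to(0,2,-3)\quad\text{uniformly on }G_{il},\text{ as }\eta\to0 .
\end{equation}

We next consider the third family. We have $\tau_s^2=2\tau_sh_s+\alpha_2^2$ and
$\alpha_2^2-\rho_2^2=3+4\rho_2$. Hence
\begin{equation}\label{equ:fiber}
  \frac{\ell_{g_s}}{2\tau_s}=h_s-\omega_s\cdot y+\frac{(u+3)-2\rho_2(r-2)}{2\tau_s},
  \qquad
  \varphi=\|y\|^2-\bigl(u+r^2-\|x\|^2\bigr).
\end{equation}
For fixed $(x,r,u)$, the functions \eqref{equ:fiber} form a system in the
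variable $y\in\euc^e$, which we call the \emph{fiber system}. At
$(x,r,u)=(0,2,-3)$ it is exactly the system of $\Pi$. By \eqref{equ:shrink} and
Lemma~\ref{lem:stable}, for small $\eta$ the fiber system over every point of
$G_{il}$ is fragmented by $U_1,\dots,U_\mu$. For small $\eta$ we also have
$r>0$ on $G_{il}$.

We claim that $\sS_{a_ib_l}$ is fragmented by the pairwise disjoint open sets
\[
  O_p=\{(x,y,r,u)\mid y\in U_p,\ r>0\},\qquad 1\le p\le\mu .
\]
A point lies in $X(\sS_{a_ib_l})$ if and only if $(x,r,u)\in G_{il}$ and $y$
satisfies the inequalities of the fiber system. We verify the three conditions
of Definition~\ref{def:frag}.
\begin{enumerate}
\item A recession direction of $X(\sS_{a_ib_l})$ has zero $(x,r,u)$-part, since
  $G_{il}$ is bounded. It then has zero $y$-part, since the fibers are bounded.
  So $X(\sS_{a_ib_l})$ is bounded.
\item Let $w\in Y(\sS_{a_ib_l})$. Its $y$-part lies in some $U_p$, so
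  $w\in O_p$. Consider a linear relation among the gradients at $w$ of
  $\varphi$ and of the tight functions. The functions of the chains do not
  involve $y$, and $y$ is a regular point of the fiber system. Looking at the
  $y$-components, we see that the coefficients of $\varphi$ and of the
  $\ell_{g_s}$ vanish. The remaining coefficients vanish by the second part of
  Lemma~\ref{lem:grid}. So $w$ is regular.
\item Take a point of $G_{il}$ at which exactly four functions of the chains
  are tight. The fiber system over it has a corner in each $U_p$, at which
  exactly $e-1$ functions $\ell_{g_s}$ are tight. This gives a point of
  $Y(\sS_{a_ib_l})\cap O_p$ with exactly $e+3=d+1$ tight functions, that is, a
  corner.
\end{enumerate}
There are finitely many pairs $(i,l)$, so one value of $\eta$ works for all of
them.
\end{proof}

We can now state the lower bound for two radii.

\begin{theorem}\label{thm:lb}
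Let $d\ge3$, let $R_1,R_2\ge0$ be distinct, and let $N_1\ge3$ and $N_2\ge6d$ be
integers. There is a set $\Sigma$ of pairwise disjoint balls in $\euc^d$, $N_1$
of radius $R_1$ and $N_2$ of radius $R_2$, such that
\[
  f_j(\Sigma)=\Omega\bigl(N_1N_2^{\lexp{d}}\bigr),\qquad 0\le j\le d-1 .
\]
The same bounds hold after every sufficiently small change of the centers and
radii.
\end{theorem}

\begin{proof}
Put $t=\lfloor N_2/(2d)\rfloor\ge3$. By \eqref{equ:munu} we have
$\nu\le N_2/4+2\le N_2/2$. Let $k_1=N_1$ and $k_2=N_2-\nu\ge N_2/2$. These
choices determine $\varepsilon$. Choose $L>0$ so large that $\rho_1=R_1/L$ and
$\rho_2=R_2/L$ are both less than $\varepsilon/2$, and then choose $\eta$ as in
Lemma~\ref{lem:construction}.

The balls \eqref{equ:spheres} are pairwise disjoint, by
Lemma~\ref{lem:disjoint}. By Lemmas~\ref{lem:count} and
\ref{lem:construction}, for all $0\le j\le d-1$ they satisfy
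\[
  f_j\ge\frac{(k_1-2)(k_2-2)\,t^{\lexp{d}-1}}{\binom{d+1}{2}}
  =\Omega\bigl(N_1N_2^{\lexp{d}}\bigr).
\]
By Lemma~\ref{lem:stable}, this inequality persists under small changes of the
centers and radii. Scaling the configuration by $L$ gives the radii $R_1$ and
$R_2$, and does not change the face numbers.
\end{proof}

In particular, the lower bound does not rely on the symmetry of the
construction, and it holds for spheres in general position. Combining it with
the upper bounds gives the central theorem of the paper.

\begin{theorem}\label{thm:main}
Let $d\ge3$, $0\le j\le d-1$ and $n\ge12d$.
\begin{enumerate}
\item The maximum number of $j$-faces of the Voronoi diagram of $n$ spheres in
  $\euc^d$ is $\Theta(n^{\lexp{d}+1})$. This order is attained by pairwise
  disjoint balls with any two prescribed distinct radii.
\item Let $d$ be even, and let $n_1\ge n_2\ge\dots\ge n_m\ge1$ be integers with
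  sum $n$ and $n-n_1\ge3$. Among all sets of spheres with $m$ distinct radii,
  occurring $n_1,\dots,n_m$ times, the maximum number of $j$-faces is
  $\Theta((n-n_1)\,n^{d/2})$. This order is again attained by pairwise disjoint
  balls.
\end{enumerate}
\end{theorem}

\begin{proof}
Both upper bounds follow from Theorem~\ref{thm:ub}. For the first lower bound,
apply Theorem~\ref{thm:lb} with $N_1=\lfloor n/2\rfloor$ and
$N_2=\lceil n/2\rceil$.

For the second lower bound, we split the list $n_1,\dots,n_m$ into two groups
whose sums $N_1$ and $N_2$ satisfy
\[
  N_2\ge\frac n2,\qquad N_1\ge\max\Bigl\{3,\frac{n-n_1}{4}\Bigr\}.
\]
If $n_1\ge n/2$, we let $n_1$ alone form the second group. Otherwise, we add
numbers to one group until its sum first reaches $n/4$. This sum is less than
$3n/4$, so both groups have sum at least $n/4$, and we let $N_2$ be the larger
sum.

Apply Theorem~\ref{thm:lb} with $N_1$, $N_2$ and two distinct positive radii.
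Then change the radii slightly, so that the balls of each group split into
classes of the prescribed sizes, with all $m$ radii distinct. The balls remain
disjoint, and $f_j=\Omega(N_1N_2^{d/2})=\Omega((n-n_1)\,n^{d/2})$.
\end{proof}

\section{Summary and open problems}
\label{sec:concl}

We have shown that the Voronoi diagram of $n$ spheres in $\euc^d$, $d\ge3$, can
have $\Theta(n^{\lexp{d}+1})$ faces of each dimension from $0$ to $d-1$, and no
more. In even dimensions $d\ge4$, two radii already produce a linear factor
over the diagram of points, as two summands do for Minkowski sums in dimension
$d+1$. The plane is the only even dimension in which this does not happen.

Our bounds are tight only up to constant factors. It would be interesting to
have exact maxima, like those of \cite{kt-mink,as} for Minkowski sums, or at
least the leading constant for the number of vertices. Also, in the second part
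of Theorem~\ref{thm:main} only the multiplicities are prescribed, and we are
free to choose the radii. We do not know whether the same order can be attained
for every prescribed list of radii when their number grows with $n$. Finally,
we have not addressed the question, raised in \cite{kt-mink}, of bounding the
face numbers of a Minkowski sum in terms of the numbers of facets of its
summands.

\appendix

\section{Proof of Lemma \ref{lem:grid}}
\label{app:grid}

Fix $i$ and $l$ with $1<i<k_1$ and $1<l<k_2$. For every integer $s$ with
$1\le i+s\le k_1$, we have
\begin{equation}\label{equ:diff}
  A_{i+s}-A_i=s\bigl(s-2(\xi_1-i)\bigr)+(\kappa_{i+s}-\kappa_i)\,\xi_2,
  \qquad |\kappa_{i+s}-\kappa_i|\le\frac1{4k}.
\end{equation}
The analogous relation holds for $B_{l+s}-B_l$, with $\xi_1$ and $\xi_2$
exchanged.

Consider a point that satisfies $A_i=B_l=0$ and
\begin{equation}\label{equ:near}
  |\xi_1-i|\le\frac12+\frac{|\xi_2|}{8k},\qquad
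  |\xi_2-l|\le\frac12+\frac{|\xi_1|}{8k}.
\end{equation}
The number $M=\max\{|\xi_1|,|\xi_2|\}$ then satisfies $M\le k+M/(8k)$, so
$M\le2k$. Consequently $|\xi_1-i|\le\frac34$, and the last term in
\eqref{equ:diff} has absolute value at most $\frac12$. At such a point we
therefore have
\begin{equation}\label{equ:positive}
  A_{i+s}\ge|s|\Bigl(|s|-\frac32\Bigr)-\frac12>0\quad\text{for }|s|\ge2,
  \qquad\text{and}\qquad
  A_{i-1}+A_{i+1}\ge 2-1>0 .
\end{equation}
The same inequalities hold for the functions $B_{l+s}$.

We now prove the three claims.
\begin{enumerate}
\item Every point of $G_{il}$ satisfies \eqref{equ:near}, by \eqref{equ:diff}
  with $s=\pm1$. Hence $|\xi_1|,|\xi_2|\le2k$. From $A_i=0$ we get
  $|\zeta_1|\le4k^2+k^2+\frac12\le6k^2$, and similarly for $\zeta_2$.

\item By \eqref{equ:positive}, at every point of $G_{il}$ the tight functions
  are among
  \[
    A_i,\quad B_l,\quad A_{i+s},\quad B_{l+s'},
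  \]
  for some $s,s'\in\{-1,1\}$. The differences $A_{i+s}-A_i$ and
  $B_{l+s'}-B_l$ involve only $\xi_1$ and $\xi_2$. Their coefficient matrix has
  diagonal entries $\pm2$, and off-diagonal entries of absolute value at most
  $\frac1{4k}$, so it is non-singular. The variable $\zeta_1$ occurs in $A_i$
  and not in $B_l$, while $\zeta_2$ occurs in $B_l$ and not in $A_i$. So the
  four functions have linearly independent gradients.

\item By this independence, the equations $A_i=A_{i+1}=B_l=B_{l+1}=0$ have a
  solution. By \eqref{equ:diff} with $s=1$, it satisfies
  \[
    \Bigl|\xi_1-i-\frac12\Bigr|\le\frac{|\xi_2|}{8k},\qquad
    \Bigl|\xi_2-l-\frac12\Bigr|\le\frac{|\xi_1|}{8k},
  \]
  and hence \eqref{equ:near}. By \eqref{equ:positive}, all the other functions
  are positive at this point. It therefore lies in $G_{il}$, and exactly four
  functions are tight there.\hfill$\square$
\end{enumerate}

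\end{document}
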